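\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}
\newtheorem*{example}{Example}
\numberwithin{equation}{section}

\let\geq\geqslant
\let\leq\leqslant
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bk}{{\boldsymbol k}}
\newcommand{\sh}[1]{\langle #1\rangle}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title[An elementary proof of the $\F_p$-Selberg formula of type $A_n$]
{An elementary proof of the $\F_p$-Selberg integral formula of type $A_n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Selberg integrals, $\F_p$-integrals, Lagrange interpolation}
\subjclass[2010]{13A35 (33C60, 05A19)}

\begin{abstract}
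We give a short, self-contained proof, for every $n$, of the $\F_p$-Selberg integral formula of
type $A_n$ due to Rim\'anyi and Varchenko. The integral is the top coefficient of a finite sum of
polynomials in one variable. After division by an explicit product the sum becomes a constant,
and its value at one point is an explicit multiple of an integral of type $A_{n-1}$.
The only tool is Lagrange interpolation.
\end{abstract}

\maketitle

{\small\tableofcontents\par}

\section{Introduction}

Selberg's formula of 1944 states that
\[
\int_{[0,1]^k}\prod_{i<j}|x_i-x_j|^{2\gamma}\prod_{i=1}^k x_i^{\alpha-1}(1-x_i)^{\beta-1}\,dx
=\prod_{j=1}^k\frac{\Gamma(1+j\gamma)\,\Gamma(\alpha+(j-1)\gamma)\,\Gamma(\beta+(j-1)\gamma)}
{\Gamma(1+\gamma)\,\Gamma(\alpha+\beta+(k+j-2)\gamma)}\,,
\]
see \cite{Se} and the survey \cite{FW}. Its version of type $A_n$ has $n$ groups of integration
variables. It was found by Tarasov and Varchenko \cite{TV} for $n=2$ and by Warnaar \cite{Wa} for
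all $n$. A constant term identity of type $A_n$, with a different integrand, was obtained by
Zhou \cite{Zh}.

Guided by the polynomial solutions of the Knizhnik--Zamolodchikov (KZ) equations modulo a prime $p$,
constructed in \cite{SV}, Rim\'anyi and Varchenko discovered analogs of these formulas with values
in $\F_p$. There the integrand is a polynomial and the integral is one of its coefficients.
Type $A_1$ is treated in \cite{RV1}, see also \cite{V1,V2}, and type $A_n$ in \cite{RV2}.

The argument of \cite{RV2} derives difference equations for the integral from the singular vector
relations and dynamical equations of KZ theory, reduced modulo $p$. The initial value comes from
Dyson's identity and the formula of type $A_1$. This is carried out for $n=2$ and sketched for $n>2$.
We know of no other proof.

In this paper we prove the formula, Theorem \ref{thm main}, for all $n$ and all admissible
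parameters. We use no representation theory, no symmetric functions, and no previously known
integral or constant term evaluation. In particular, the case $n=1$ is proved along with the others.
We replace the powers in the integrand by shifted factorials depending on an extra variable $z$.
The integral $S$ then becomes the top coefficient of a polynomial $G(z)$, which is a finite sum
of products of linear factors. Every summand is a polynomial multiple of one explicit function
$D(z)$, and counting degrees gives $G=S\,D$. Evaluating $G/D$ at a suitable point removes the first
group of variables and leaves an integral of type $A_{n-1}$.

The method has the following sources. Computing a coefficient of top degree by changing the lower
terms and interpolating is an idea of Karasev and Petrov \cite{KP}. It rests on the explicit form
\cite{KP,La} of Alon's Combinatorial Nullstellensatz \cite{Al}. The work closest to ours is that of
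K\'arolyi, Nagy, Petrov and Volkov \cite[Sections 3 and 5]{KNPV}, who proved in this way Morris'
identity, which is equivalent to Selberg's formula. The homogenizing variable, the asymmetric
deformation of $(t_j-t_i)^{2c}$, and the role of the point $(0,c,2c,\dots)$ are taken from there.
Ordering the indices of each summand to extract a common factor, and then comparing degrees,
goes back to Selberg's own proof, see \cite[Chapter 8]{AAR}. What we add is the treatment of
several groups of variables: the poles arrange themselves in chains, and the shifted factorials
telescope along the chains (Lemmas \ref{lem sum} and \ref{lem div}).

Section \ref{sec prel} fixes notation. In Section \ref{sec main} we state Theorem \ref{thm main}
and deduce it from a relation between the integrals of types $A_{n-1}$ and $A_n$,
Theorem \ref{thm rec}. In Section \ref{sec sum} we construct the sum $G(z)$.
In Section \ref{sec eval} we evaluate it and prove Theorem \ref{thm rec}.

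\section{Preliminary remarks}
\label{sec prel}

We fix an odd prime $p$. Polynomials and rational functions have coefficients in $\F_p$.

\subsection{Shifted factorials}

For an integer $m\geq0$ put
\[
\sh z_m=(z+1)(z+2)\cdots(z+m),\qquad \sh z_{-m}=\frac1{z(z-1)\cdots(z-m+1)}\,.
\]
Subscripts are always integers, not residues modulo $p$. For all $m,l\in\Z$ we have
\begin{equation}\label{add}
\sh{z+m}_l=\sh z_{m+l}\big/\sh z_m\,.
\end{equation}
In particular,
\begin{equation}\label{quot}
\sh z_{l}\big/\sh z_m=(z+m+1)\cdots(z+l)\quad\text{is a polynomial if } l\geq m.
\end{equation}
We call a rational function {\it monic of degree} $d\in\Z$ if its expansion in decreasing powers
of $z$ begins with $z^d$. Thus $\sh z_m$ is monic of degree $m$.

Since $x^p-x=\prod_{u\in\F_p}(x-u)$, for $u\in\F_p$ and $0\leq m\leq p$ we have
\begin{equation}\label{compl}
\frac{\sh{x-u}_{p-m}}{x^p-x}=\prod_{d=0}^{m-1}\frac1{x-u-d}\,.
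\end{equation}

\subsection{Lagrange's formula}

Let $f(x)$ be a polynomial, possibly depending on other variables, and let $q(x)\in\F_p[x]$ be
monic. We write $\Res_x f/q$ for the coefficient of $x^{-1}$ in the expansion of $f/q$ in
decreasing powers of $x$. For any subset $U\subset\F_p$, decomposition into partial fractions gives
\begin{equation}\label{lag}
\Res_x\frac{f(x)}{\prod_{u\in U}(x-u)}=\sum_{u\in U}\frac{f(u)}{\prod_{v\in U,\,v\neq u}(u-v)}\,.
\end{equation}
The derivative of $x^p-x$ is $-1$, so for $U=\F_p$ this reads
\begin{equation}\label{lagp}
\Res_x\frac{f(x)}{x^p-x}=-\sum_{u=0}^{p-1}f(u).
\end{equation}
Neither formula requires a bound on the degree of $f$.

\subsection{$\F_p$-Integrals}

Let $l_1,\dots,l_k$ be positive integers. Following \cite{RV1,RV2}, the {\it $\F_p$-integral} of a
polynomial $P(x_1,\dots,x_k)$ over the cycle $[l_1,\dots,l_k]_p$ is the coefficient of
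$x_1^{l_1p-1}\cdots x_k^{l_kp-1}$ in $P$.

\section{$\F_p$-Selberg integral of type $A_n$}
\label{sec main}

\subsection{Admissible parameters}

Consider integers $k_1\geq\dots\geq k_n>0$, \ $a,b_1,\dots,b_n\geq0$ and $c>0$. Write
$\bk=(k_1,\dots,k_n)$, $b=(b_1,\dots,b_n)$ and $k_0=k_{n+1}=0$. Define
\begin{align}
\label{R}
&R_\bk(a,b,c)=(-1)^{k_1+\dots+k_n}\prod_{i=1}^{k_1}(a+(i-1)c)!\
\prod_{r=1}^n\prod_{i=1}^{k_r}\frac{(ic)!}{c!}\
\prod_{r=2}^n\prod_{i=1}^{k_r}(p+(i-k_{r-1}-1)c)!
\\
\notag
&\times\prod_{1\leq s\leq r\leq n}\prod_{i=1}^{k_r-k_{r+1}}
\frac{(r-s+b_s+\dots+b_r+(i+s-r-1)c)!}
{(r-s+1+\delta_{s,1}(a-p)+b_s+\dots+b_r+(i+s-r+k_s-k_{s-1}-2)c)!}\,,
\end{align}
where $\delta_{s,1}$ is the Kronecker symbol. As in \cite{RV2}, the parameters $(a,b,c)$ are called
{\it admissible} if they are all positive, $a+(k_1-1)c<p-1$, and the argument of every factorial
in \eqref{R} lies between $0$ and $p-1$.

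\subsection{Main theorem}

For $r=1,\dots,n$ take a group of variables $t^{(r)}=(t^{(r)}_1,\dots,t^{(r)}_{k_r})$.
The {\it master polynomial} is
\[
\Phi(t)=\prod_{j=1}^{k_1}(t^{(1)}_j)^a\,
\prod_{r=1}^n\Big(\prod_{j=1}^{k_r}(1-t^{(r)}_j)^{b_r}
\prod_{1\leq i<j\leq k_r}(t^{(r)}_j-t^{(r)}_i)^{2c}\Big)
\prod_{r=1}^{n-1}\prod_{j=1}^{k_{r+1}}\prod_{i=1}^{k_r}(t^{(r+1)}_j-t^{(r)}_i)^{p-c}.
\]
Put $l_1=1$ and $l_r=k_{r-1}$ for $r\geq2$. The {\it $\F_p$-Selberg integral of type $A_n$} is
\[
S_\bk(a,b,c)=\text{the coefficient of }\ \prod_{r=1}^n\prod_{j=1}^{k_r}(t^{(r)}_j)^{l_rp-1}\
\text{ in }\Phi(t).
\]
For $n=0$ we set $S_\bk=R_\bk=1$. The following statement is the main theorem of \cite{RV2}.

\begin{thm}\label{thm main}
If $k_1>\dots>k_n>0$ and $(a,b,c)$ is admissible, then
\[
S_\bk(a,b,c)=R_\bk(a,b,c)\qquad\text{in }\F_p.
\]
\end{thm}

\subsection{Relation between the integrals of types $A_{n-1}$ and $A_n$}

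Put $B_0=0$, $B_r=b_1+\dots+b_r$, and
\begin{gather*}
L=p-1-a-(k_1-1)c,\qquad
C=(-1)^{k_1}\prod_{i=1}^{k_1}\frac{(ic)!}{c!}\,(a+(i-1)c)!\,,
\\
e_{r,i}=r-1+B_r+(i-r)c,\qquad 1\leq r\leq n,\quad 1\leq i\leq k_r-k_{r+1}.
\end{gather*}
The symbol $\prod_{r,i}$ will always denote the product over these $k_1$ pairs $(r,i)$.
Define data of type $A_{n-1}$ by
\begin{equation}\label{prime}
\bk'=(k_2,\dots,k_n),\qquad a'=p-k_1c,\qquad b'=(b_2,\dots,b_n),\qquad c'=c.
\end{equation}
A prime on any other symbol means that it is formed from the data \eqref{prime}.

\begin{thm}\label{thm rec}
Let $n\geq1$, $k_1\geq\dots\geq k_n>0$, \ $a,b_1,\dots,b_n\geq0$ and $c>0$. If $k_1c<p$ and
$L\geq0$, then in $\F_p$
\begin{equation}\label{rec}
S_\bk(a,b,c)=C\,S_{\bk'}(a',b',c)\prod_{r,i}\sh{e_{r,i}-L}_L\,.
\end{equation}
\end{thm}

Theorem \ref{thm rec} is proved in Sections \ref{sec sum} and \ref{sec eval}.
The main theorem follows from it directly.

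\begin{proof}[Proof of Theorem \ref{thm main}]
Admissibility gives $L>0$. It also gives $k_1c<p$, since $(k_1c)!$ occurs in \eqref{R}.
So \eqref{rec} holds.

The fractions with $s=1$ in \eqref{R} are $e_{r,i}!/(e_{r,i}-L)!=\sh{e_{r,i}-L}_L$.
Remove them and the factors of $C$ from \eqref{R}. What remains is, factorial by factorial,
the product $R_{\bk'}(a',b',c)$ with $r$ and $s$ shifted by one. Indeed, the term $-k_1c$ in the
denominators with $s=2$ equals $a'-p$, the factorials $(p+(i-k_1-1)c)!$ equal $(a'+(i-1)c)!$,
and the other factors need no rewriting. Hence $R_\bk$ also satisfies \eqref{rec}.

If $n>1$, then $(a',b',c)$ is admissible for $\bk'$: its factorials occur in \eqref{R}, we have
$a'>0$, and $a'+(k_2-1)c=p-(k_1-k_2+1)c<p-1$. The theorem follows by induction, starting from $n=0$.
\end{proof}

\begin{rem}
For $n>1$ the data \eqref{prime} again satisfy the assumptions of Theorem \ref{thm rec}, because
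$a'>0$, $k_2c<p$ and $L'=(k_1-k_2+1)c-1\geq0$. Iterating \eqref{rec} therefore evaluates
$S_\bk(a,b,c)$ also when some of the $k_r$ coincide, and for all nonnegative $b_1,\dots,b_n$.
\end{rem}

\begin{example}
Let $p=7$, $\bk=(2,1)$, $a=3$, $b=(1,4)$, $c=2$. The coefficient of $s^{13}$ in
$(1-s)^4(s-t_1)^5(s-t_2)^5$ is $-4-5(t_1+t_2)$. So $S_\bk$ is the coefficient of $t_1^3t_2^3$ in
$(t_1-t_2)^4\big(5(t_1+t_2)^2-4t_1t_2\big)$, which is $20-24=3$ in $\F_7$. On the other side,
$L=1$, $e_{1,1}=1$, $e_{2,1}=4$, $C=2$ and $S_{\bk'}=-4$, so \eqref{rec} gives $-32=3$.
\end{example}

\section{The $\F_p$-Selberg integral and a finite sum}
\label{sec sum}

From now on the assumptions of Theorem \ref{thm rec} are in force. We abbreviate
\[
S=S_\bk(a,b,c),\qquad M=p-1-a,\qquad z_0=(k_1-1)c=M-L.
\]

\subsection{Deformation of the master polynomial}

Define
\begin{align*}
W(t)&=\prod_{j=1}^{k_1}\sh{t^{(1)}_j}_a\
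\prod_{r=1}^n\ \prod_{1\leq i<j\leq k_r}\sh{t^{(r)}_j-t^{(r)}_i-c}_{2c}\
\prod_{r=1}^{n-1}\prod_{j=1}^{k_{r+1}}\prod_{i=1}^{k_r}\sh{t^{(r+1)}_j-t^{(r)}_i}_{p-c}\,,
\\
T(t,z)&=\prod_{r=1}^n\prod_{j=1}^{k_r}\sh{z+B_{r-1}-t^{(r)}_j}_{b_r}\,.
\end{align*}
The homogeneous component of highest degree of $W(t)\,T(t,z)$ is $z^{\deg\Phi}\,\Phi(t/z)$. Put
\begin{equation}\label{G}
G(z)=\Res_t\frac{W(t)\,T(t,z)}{\prod_{r=1}^n\prod_{j=1}^{k_r}\big((t^{(r)}_j)^p-t^{(r)}_j\big)^{l_r}}\,,
\qquad N=\deg\Phi-\sum_{r=1}^nk_r(l_rp-1),
\end{equation}
where $\Res_t$ is the residue in all the variables $t^{(r)}_j$, taken in any order.
For $n=0$ we set $G=1$ and $N=0$.

\begin{lem}\label{lem top}
The polynomial $G(z)$ has degree at most $N$, and its coefficient of $z^N$ is $S$.
In particular, $G=0$ and $S=0$ if $N<0$.
\end{lem}

\begin{proof}
The expansion of $(x^p-x)^{-l}$ is $x^{-lp}$ plus lower powers of $x$. Hence the expansion of the
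fraction in \eqref{G} equals
\[
z^{\deg\Phi}\,\Phi(t/z)\prod_{r=1}^n\prod_{j=1}^{k_r}(t^{(r)}_j)^{-l_rp}
\]
plus terms of smaller total degree in $(t,z)$. The residue of the displayed expression is $Sz^N$.
The other terms contribute smaller powers of $z$.
\end{proof}

\subsection{Configurations}

A {\it configuration} is an array of integers $u=(u^{(r)}_j)$, $1\leq r\leq n$, $1\leq j\leq k_r$,
such that
\begin{enumerate}
\item[(i)] $0\leq u^{(1)}_j\leq M$ for all $j$;
\item[(ii)] $u^{(r)}_j-u^{(r)}_i\notin\{-c,\dots,c-1\}$ for all $r$ and all $i<j$;
\item[(iii)] for every $r<n$ and every $j$ there is an $i$ with $0\leq u^{(r+1)}_j-u^{(r)}_i\leq c-1$.
\end{enumerate}
We call $u^{(r)}_j$ an entry of {\it level} $r$. Entries of level $r>1$ are allowed to exceed $p-1$.

\begin{lem}\label{lem sum}
Taking the residues in \eqref{G} in the order $t^{(1)},\dots,t^{(n)}$ gives
\begin{equation}\label{sum}
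G(z)=\sum_u w_u\,T(u,z),
\end{equation}
where $u$ runs over configurations and the coefficients $w_u\in\F_p$ do not depend on $z$.
\end{lem}

\begin{proof}
By \eqref{lagp}, the residue in $t^{(1)}$ is $(-1)^{k_1}$ times the sum over the substitutions
$t^{(1)}=u^{(1)}\in\{0,\dots,p-1\}^{k_1}$. Since $\sh x_a$ vanishes at $x=M+1,\dots,p-1$,
we keep only those satisfying (i).

Suppose that integers $u^{(1)},\dots,u^{(r)}$ have been substituted for the first $r$ groups.
If a difference $u^{(r)}_j-u^{(r)}_i$ with $i<j$ is congruent modulo $p$ to one of $-c,\dots,c-1$,
then the factor $\sh{u^{(r)}_j-u^{(r)}_i-c}_{2c}$ of $W$ vanishes, and we discard the term.
In each remaining term (ii) holds at level $r$, and the $k_rc$ integers $u^{(r)}_i+d$,
$0\leq d\leq c-1$, are distinct modulo $p$.

Let $r<n$ and let $x$ be a variable of the group $t^{(r+1)}$. Since $l_{r+1}=k_r$, the term under
consideration is a polynomial in $x$ multiplied by
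\begin{equation}\label{poles}
\prod_{i=1}^{k_r}\frac{\sh{x-u^{(r)}_i}_{p-c}}{x^p-x}
=\prod_{i=1}^{k_r}\prod_{d=0}^{c-1}\frac1{x-u^{(r)}_i-d}\,,
\end{equation}
see \eqref{compl}. The poles are simple. By \eqref{lag}, the residue in $x$ is a linear combination,
with coefficients in $\F_p$, of the substitutions $x=u^{(r)}_i+d$. Doing this for all variables of
the group produces integers $u^{(r+1)}$ satisfying (iii), and we continue in the same way.
The variable $z$ enters only through $T$, so the final sum has the form \eqref{sum}.
\end{proof}

\subsection{Tight configurations}

Call a configuration {\it tight} if $u^{(1)}=(0,c,\dots,(k_1-1)c)$. This point satisfies (i),
because $z_0\leq M$. Let $G_0(z)$ be the part of the sum \eqref{sum} over tight configurations.

\begin{lem}\label{lem tight}
We have \ $G_0(z)=C\,G'(z+b_1)\prod_{i=1}^{k_1}\sh{z-(i-1)c}_{b_1}$, where $G'$ is the polynomial
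\eqref{G} of the data \eqref{prime}.
\end{lem}

\begin{proof}
To obtain $G_0$, we keep the single term $t^{(1)}_j=(j-1)c$ in the residue in $t^{(1)}$ and then
take the other residues. The sign from \eqref{lagp} and the factors of $W$ involving only $t^{(1)}$
give the integer
\[
(-1)^{k_1}\prod_{j=1}^{k_1}\bigg(\frac{(a+(j-1)c)!}{((j-1)c)!}\
\prod_{i=1}^{j-1}\frac{((j-i+1)c)!}{((j-i-1)c)!}\bigg).
\]
The inner product telescopes to $(jc)!\,((j-1)c)!/c!$, so this integer is $C$.
The factors of $T$ with $r=1$ give $\prod_i\sh{z-(i-1)c}_{b_1}$, and those with $r>1$ form $T'$
with $z$ replaced by $z+b_1$. For a variable $x$ of the second group, \eqref{poles} becomes
\[
\prod_{d=0}^{k_1c-1}\frac1{x-d}=\frac{\sh x_{a'}}{x^p-x}\,,
\]
again by \eqref{compl}. This is the factor attached to a variable of the first group in the
definition of $G'$. All other factors are the same as in $G'$.
\end{proof}

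\section{Evaluation of the sum}
\label{sec eval}

\subsection{The common factor}

Define the rational function
\[
D(z)=\prod_{r,i}\sh z_{e_{r,i}-M}\ \Big/\ \prod_{i=1}^{k_1}\sh z_{-(i-1)c}\,,
\]
and set $D=1$ for $n=0$. The next lemma is the main step of the proof.

\begin{lem}\label{lem div}
For every configuration $u$ the ratio $T(u,z)/D(z)$ is a polynomial in $z$. If $u$ is not tight,
this polynomial vanishes at $z=z_0$.
\end{lem}

\begin{proof}
By (ii), two entries of the same level differ by at least $c$. Hence the index $i$ in (iii) is
unique. We call $u^{(r)}_i$ the {\it parent} of $u^{(r+1)}_j$. For the same reason an entry has at
most one child. So exactly $k_r-k_{r+1}$ entries of level $r$ have no child.
List them in decreasing order as $y_{r,1}>y_{r,2}>\cdots$, and list all entries of level $1$ in
increasing order as $x_1<\dots<x_{k_1}$. By (i) and (iii), entries of level $r$ are at most
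$M+(r-1)(c-1)$. Therefore
\begin{equation}\label{bounds}
x_i\geq(i-1)c,\qquad y_{r,i}\leq M+(r-1)(c-1)-(i-1)c=M+B_r-e_{r,i}\,.
\end{equation}

By \eqref{add}, an entry $v$ of level $r$ contributes to $T(u,z)$ the fraction
$\sh z_{B_r-v}/\sh z_{B_{r-1}-v}$. Pair the denominator of every child with the numerator of its
parent. The denominators of level $1$ and the numerators of childless entries are left over, and we
pair them with the factors of $D$. We get
\begin{equation}\label{three}
\frac{T(u,z)}{D(z)}=
\prod_{i=1}^{k_1}\frac{\sh z_{-(i-1)c}}{\sh z_{-x_i}}\ \cdot\
\prod_{r=1}^{n-1}\prod_{(v,\tilde v)}\frac{\sh z_{B_r-v}}{\sh z_{B_r-\tilde v}}\ \cdot\
\prod_{r,i}\frac{\sh z_{B_r-y_{r,i}}}{\sh z_{e_{r,i}-M}}\,,
\end{equation}
where $(v,\tilde v)$ runs over the pairs consisting of a parent of level $r$ and its child.
By \eqref{bounds} and the inequality $v\leq\tilde v$, in every fraction on the right the upper
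subscript is at least the lower one. By \eqref{quot}, all these fractions are polynomials.

If $x_{k_1}>z_0$, then the fraction with $i=k_1$ in the first product is
$(z-x_{k_1}+1)\cdots(z-z_0)$, which vanishes at $z_0$. Otherwise $x_i=(i-1)c$ for all $i$.
Condition (ii) excludes the difference $-c$, so $x_{i+1}$ cannot stand before $x_i$ in $u^{(1)}$.
Thus $u$ is tight.
\end{proof}

\begin{lem}\label{lem D}
The function $D$ is monic of degree $N$. If $D'$ is the same function for the data \eqref{prime}, then
\begin{equation}\label{DD}
D'(z+b_1)\prod_{i=1}^{k_1}\sh{z-(i-1)c}_{b_1}=D(z)\prod_{r,i}\sh{z+e_{r,i}-M}_L\,.
\end{equation}
\end{lem}

\begin{proof}
We have $M'=k_1c-1$ and $e'_{r-1,i}=e_{r,i}-b_1+c-1$ for $r\geq2$. Hence
$b_1+e'_{r-1,i}-M'=e_{r,i}-z_0$. The numerator and the denominator of $D'$ have $k_2$ factors each,
so by \eqref{add} the left-hand side of \eqref{DD} is
\[
\frac{\prod_{r=2}^n\prod_{i=1}^{k_r-k_{r+1}}\sh z_{e_{r,i}-z_0}}{\prod_{i=1}^{k_2}\sh z_{b_1-(i-1)c}}
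\ \prod_{i=1}^{k_1}\frac{\sh z_{b_1-(i-1)c}}{\sh z_{-(i-1)c}}
=\frac{\prod_{r,i}\sh z_{e_{r,i}-z_0}}{\prod_{i=1}^{k_1}\sh z_{-(i-1)c}}\,.
\]
Here we used $b_1-(i-1)c=e_{1,k_1+1-i}-z_0$ for $k_2<i\leq k_1$. Since $z_0=M-L$, formula
\eqref{add} shows that this is also the right-hand side of \eqref{DD}.

Clearly $D$ is monic, and \eqref{DD} gives $\deg D-\deg D'=k_1(b_1-L)$. By the definition of $N$,
\[
N-N'=k_1\big(a+b_1+(k_1-1)c-(p-1)\big)+k_2\big(k_1(p-c)-a'-(k_1-1)p\big).
\]
The first summand is $k_1(b_1-L)$ and the second is zero. So $\deg D=N$ by induction on $n$.
\end{proof}

\begin{cor}\label{cor GSD}
We have $G(z)=S\,D(z)$.
\end{cor}

\begin{proof}
By Lemmas \ref{lem sum} and \ref{lem div}, the ratio $G/D$ is a polynomial. By Lemmas \ref{lem top}
and \ref{lem D}, its expansion in decreasing powers of $z$ is $S+O(z^{-1})$. Hence it equals $S$.
\end{proof}

\subsection{Proof of Theorem \ref{thm rec}}

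Corollary \ref{cor GSD} applies also to the data \eqref{prime}, by the Remark in
Section \ref{sec main}, and gives $G'=S'D'$. For $n=1$ this holds by our conventions.
Together with Lemma \ref{lem tight} and \eqref{DD} it yields
\[
\frac{G_0(z)}{D(z)}=C\,S'\prod_{r,i}\sh{z+e_{r,i}-M}_L\,.
\]
By Corollary \ref{cor GSD} and Lemma \ref{lem div}, the difference $S-G_0/D=(G-G_0)/D$ is a
polynomial vanishing at $z_0=M-L$. Putting $z=z_0$, we obtain
\[
S=C\,S'\prod_{r,i}\sh{e_{r,i}-L}_L\,.
\]
This proves Theorem \ref{thm rec}, and with it Theorem \ref{thm main}. \qed

\begin{example}
For $n=k_1=1$ we have $G(z)=-\sum_{u=0}^M\sh u_a\sh{z-u}_{b_1}$ and $D(z)=\sh z_{b_1-M}$.
Corollary \ref{cor GSD} says that
\[
S=-\sum_{u=0}^{M}\sh u_a\cdot z(z-1)\cdots(z-u+1)\cdot\sh{z+b_1-M}_{M-u}
\]
identically in $z$. At $z=0$ only the term $u=0$ survives. For $M\leq b_1<p$ it equals
$-a!\,b_1!/(a+b_1+1-p)!$, which is the $\F_p$-beta integral formula of \cite{V1}.
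\end{example}

\end{document}
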